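\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pf}{\noindent Proof. \quad}
\newcommand{\epf}{\hfill $\square$\medskip}

\begin{document}

\title{Probability of an integer spectrum for products of random integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_m=X_m\cdots X_1$, where the $X_l$ are $N\times N$ integer matrices with entries of size
at most $H$. For all $N\ge3$ and $m\ge1$, the number of tuples for which $P_m$ has $N$ distinct
nonzero integer eigenvalues is shown to be asymptotic to a constant times
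$H^{mN(N+1)/2}(\log H)^{m(N-1)}$. The constant is given in terms of zeta values and the volume
of a polytope. The case $m=1$ determines the leading form of the probability that a random integer
matrix is diagonalisable over $\Q$. This probability was asked for by Hetzel, Liew and Morrison,
and its leading form was known for $N=2$. For discrete Gaussian entries, the eigenvalues
conditioned to be integers are asymptotically independent products of $m$ Gaussians.
\end{abstract}

\section{Introduction}
Whether a random matrix can be diagonalised without leaving its field of definition is a question
that has mostly been studied over the reals. For an $N\times N$ standard Gaussian matrix, Edelman
\cite{Ed97} found the probability to be $2^{-N(N-1)/4}$. Forrester \cite{Fo14} treated the product
$P_m=X_m\cdots X_1$ of $m$ independent such matrices. His tool is the generalised Schur
decomposition of \cite{Os04,ARRS16},
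\begin{equation}\label{schur}
X_l=Q_{l+1}R_lQ_l^T\qquad(l \bmod m),
\end{equation}
with $Q_l$ orthogonal and $R_l$ upper triangular. He changes variables by (\ref{schur}) and
integrates out everything but the diagonals. On the event that all eigenvalues are real, their
density is then seen to be proportional to
\begin{equation}\label{real}
\prod_{j=1}^N w_m(\lambda_j)\prod_{j<k}|\lambda_j-\lambda_k|,
\end{equation}
where $w_m$ is the density of a product of $m$ independent standard Gaussians.

Over the rationals the question was raised by Hetzel, Liew and Morrison \cite{HLM07}: what is the
probability that a matrix with integer entries drawn uniformly from $[-H,H]$ is diagonalisable over
$\Q$? Martin and Wong proved that it tends to zero \cite{MW09}. For $N=2$ they proved \cite{MW08}
that the number of these matrices with integer eigenvalues is asymptotic to
\begin{equation}\label{MW}
\frac{16}{3\pi^2}\Big(7\sqrt2+4+3\log(1+\sqrt2)\Big)H^3\log H,
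\end{equation}
and remarked that their method becomes unwieldy already for $N=3$.

Later work on larger $N$ has mainly concerned a single characteristic polynomial. Upper bounds
uniform in the polynomial are given in \cite{HOS22,BGS26}. The conjectured best bound
\cite[Conj.~1.1]{HOS22} would imply that at most $H^{N(N+1)/2+o(1)}$ matrices have integer
spectrum. Asymptotic formulas are known for a fixed polynomial \cite{EMS96,SZ19,LSZ26}, and in the
recent paper of Luo, Song and Zeng \cite{LSZ26} the logarithmic covolumes of an invariant flag fill
out a permutohedral chamber. These formulas cannot be summed over the spectrum, since a typical
matrix with integer spectrum has eigenvalues as large as $H$. We know of no counterpart of
(\ref{MW}) in the literature for any $N\ge3$.

Here we obtain one for every $N\ge3$, and for products of any number of factors. Let $\mathcal Z$
be the set of tuples $X=(X_1,\dots,X_m)$ of $N\times N$ integer matrices such that $P_m$ has $N$
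distinct nonzero integer eigenvalues. Proposition \ref{main} states that, as $H\to\infty$,
\begin{equation}\label{result}
\sum_{X\in\mathcal Z}f(X/H)=\Big(\frac{\kappa^mV_{N,m}}{N!}\,J(f)+o(1)\Big)
H^{mN(N+1)/2}(\log H)^{m(N-1)}.
\end{equation}
The quantities on the right are
$$
\kappa=\prod_{k=2}^N\frac{\pi^{k/2}}{\Gamma(k/2)\zeta(k)},\qquad
J(f)=\int f\big((Q_{l+1}R_lQ_l^T)_{l=1}^m\big)\prod_{l=1}^m dQ_l\,dR_l,
$$
where $dQ_l$ is the Haar probability measure on $O(N)$ and $dR_l$ is Lebesgue measure on upper
triangular matrices, together with the volume $V_{N,m}$ of the polytope (\ref{poly}) below. One has
$V_{N,1}=N^{N-2}$. For $m=1$ the words ``distinct nonzero'' can be dropped (Proposition
\ref{all}), which answers the question of \cite{HLM07} to leading order. For large $m$ they cannot
be dropped, since the tuples with $X_1=0$ already outnumber (\ref{result}).

The proof carries out the change of variables of \cite{Fo14} over $\Z$ and $\R$ at once. The
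Vandermonde product in (\ref{real}) then occurs twice, as a Jacobian and as a number of integral
classes, and the two occurrences cancel. What remains is an equidistribution problem for $m$
dependent lattices. For one lattice we follow the strategy of Einsiedler, Lindenstrauss, Michel and
Venkatesh \cite{ELMV11}, which is to count lattice vectors, deduce positive entropy and apply
measure rigidity \cite{EKL06}. The orbits involved are divergent, and a family of such orbits was
treated by David and Shapira \cite{DS20}. The joint distribution poses a problem of the mixing type
proposed in \cite{MV06}. We solve it by transferring small prime factors between neighbouring
matrices in the product.

\section{Integer eigenvalues of products of integer matrices}
\subsection{A mean value formula}
Throughout, $N\ge3$ and $m\ge1$ are fixed, the index $l$ is read modulo $m$, and diagonal matrices
are identified with their diagonals. Let $G={\rm SL}_N(\R)$, and let $\X$ be the space of lattices
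of covolume one in $\R^N$, with its invariant probability measure $d\Lambda$. Let $U$ be the group
of unipotent upper triangular matrices. Put $\fa=\{a\in\R^N:\sum a_i=0\}$, with measure
$da=da_1\cdots da_{N-1}$, and $A=\{e^a:a\in\fa\}$.

Let $F_0$ be the standard flag and $2\rho(a)=\sum_{i<j}(a_i-a_j)$. For $\Phi\ge0$,
\begin{equation}\label{flag}
\int_\X\sum_F\Phi(\Lambda,F)\,d\Lambda
=\kappa\int_{O(N)}dQ\int_\fa e^{2\rho(a)}da\int_{U(\R)/U(\Z)}du\;\Phi(Qe^au\Z^N,QF_0),
\end{equation}
where $F$ runs over the complete flags of subspaces spanned by vectors of $\Lambda$. Up to the
constant, this is Haar measure in Iwasawa coordinates. The constant comes from Siegel's mean value
theorem \cite{Si45}. By that theorem, in a random lattice of rank $k$ the primitive vectors $\pm v$
have intensity $\pi^{k/2}(\Gamma(k/2)\zeta(k))^{-1}|v|^k\,d\log|v|$, and one applies this to the
successive quotients with $k=N,\dots,2$. Note that $e^{a_1+\cdots+a_k}$ is the covolume of
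$\Lambda\cap F_k$ in the $k$-th subspace $F_k$ of the flag.

Let $x=(x_1,\dots,x_m)$ be invertible diagonal matrices, with entries $x_{l,i}$, such that the
numbers $\lambda_i=\prod_lx_{l,i}$ are distinct. Put $\Delta=\prod_{i<j}|\lambda_i-\lambda_j|$. For
$v_l\in U$, $i<j$ and $s_l=(v_l)_{ij}$ we have
\begin{equation}\label{entry}
(v_{l+1}x_lv_l^{-1})_{ij}=x_{l,j}s_{l+1}-x_{l,i}s_l+\cdots,
\end{equation}
where the omitted terms involve only entries nearer to the diagonal. The linear map of
$(s_1,\dots,s_m)$ displayed here has determinant $\pm(\lambda_i-\lambda_j)$. Hence
$(v_l)\mapsto(v_{l+1}x_lv_l^{-1})$ is a bijection, with Jacobian $\Delta$, from $U(\R)^m$ to the
tuples of upper triangular matrices with diagonals $x$. For rational $x$ it is also a bijection
on rational points.

Call a lattice $L\subset\Q^N$ \emph{normalised} if $L=v^{-1}\Z^N$ with $v\in U(\Q)$. There is then
a unique such $v$ with its entries above the diagonal in $[0,1)$. By the Hermite normal form, every
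lattice in $\Q^N$ is normalised by a unique positive rational diagonal matrix. For integral $x$ put
$$
\LL(x)=\{(L_1,\dots,L_m)\ \text{normalised}:\ x_lL_l\subset L_{l+1}\ \text{for all } l\}.
$$
Each $L_l$ belongs to the set $\LL(\lambda)$ of normalised lattices with $\lambda L\subset L$.

\begin{prop}\label{classes}
We have $|\LL(x)|=|\LL(\lambda)|=\Delta$. Each projection $\LL(x)\to\LL(\lambda)$ has fibres of
size at most $\prod_{i<j}\gcd(\lambda_i,\lambda_j)^m$. If $L\in\LL(\lambda)$ and $p\nmid\Delta$,
then $L\otimes\Z_p=\Z_p^N$.
\end{prop}

\pf The condition defining $\LL(x)$ is that all the entries (\ref{entry}) are integers. Choose the
entries of the $v_l$ in order of increasing $j-i$. At each step there are exactly
$|\lambda_i-\lambda_j|$ solutions $s\in(\Q/\Z)^m$, which gives $|\LL(x)|=\Delta$. The count for
$\LL(\lambda)$ is the case $m=1$.

If $v_l$ is prescribed, the difference of two solutions at a given step solves the homogeneous
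system with $s_l=0$. Going round the cycle in one direction shows that it is annihilated by
$\lambda_j$, and in the other that it is annihilated by $\lambda_i$. This bounds the fibres.
Finally, for $p\nmid\Delta$ the coordinate projections lie in $\Z_p[\lambda]$. So $L\otimes\Z_p$ is
a direct sum along the axes, and normalisation forces it to be $\Z_p^N$. \epf

We now introduce a measure $\fm_H$ on triples $(x,a,L)$, where $x$ is integral as above,
$a\in\fa^m$ and $L\in\LL(x)$. It is counting measure in $x$, times Lebesgue measure in $a$, times
the uniform probability in $L$, all divided by $H^{mN}(\log H)^{m(N-1)}$. To a triple we attach
\begin{equation}\label{attach}
\eta_l=H^{-1}e^{a_{l+1}-a_l}x_l,\qquad b_l=a_l/\log H,\qquad \Lambda_l=e^{a_l}L_l.
\end{equation}
Thus $\eta$ lies in the open set $\mathcal E\subset\R^{mN}$ on which the products
$\prod_l\eta_{l,i}$ are nonzero and distinct.

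For $\Lambda\in\X^m$, let $\mathcal Z(\Lambda)$ be the set of tuples of real matrices with
$X_l\Lambda_l\subset\Lambda_{l+1}$ such that $P_m$ has $N$ distinct nonzero integer eigenvalues.
Write $\mathcal N_H=H^{mN(N+1)/2}(\log H)^{m(N-1)}$.

\begin{prop}\label{mean}
For measurable $f,\Psi\ge0$,
\begin{equation}\label{mv}
\frac1{\mathcal N_H}\int_{\X^m}\Psi(\Lambda)\sum_{X\in\mathcal Z(\Lambda)}f(X/H)\,d\Lambda
=\frac{\kappa^m}{N!}\int\Theta(\eta,\Lambda)\,d\fm_H,
\end{equation}
where
$$
\Theta(\eta,\Lambda)=\int f\big((Q_{l+1}(\eta_l+Y_l)Q_l^T)_l\big)\,
\Psi\big((Q_lu_l\Lambda_l)_l\big)\prod_ldQ_l\,dY_l.
$$
Here the $Y_l$ are strictly upper triangular, and the $u_l\in U(\R)$ are determined by
$\eta_l+Y_l=u_{l+1}\eta_lu_l^{-1}$.
\end{prop}

\pf Each $X\in\mathcal Z(\Lambda)$ has exactly $N!$ tuples of flags with $X_lF^{(l)}=F^{(l+1)}$,
one for each ordering of the eigenvalues, and these flags are spanned by lattice vectors. Apply
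(\ref{flag}) to each of the $m$ lattices, writing the $l$-th as $Q_le^{a_l}\tilde u_l\Z^N$. Then
$$
X_l=Q_{l+1}e^{a_{l+1}}\tilde u_{l+1}T_l\tilde u_l^{-1}e^{-a_l}Q_l^T,
$$
with $T_l$ an integer upper triangular matrix, of diagonal $x_l$ say. Write
$T_l=v_{l+1}x_lv_l^{-1}$ and $L_l=v_l^{-1}\Z^N$. The group $U(\Z)^m$ acts freely on the tuples
$(T_l)$ with diagonals $x$, and its orbits correspond to the elements of $\LL(x)$. So the sum over
$(T_l)$ and the integral over $(U(\R)/U(\Z))^m$ unfold into a sum over $\LL(x)$ and an integral
over $U(\R)^m$.

Put $u_l=e^{a_l}\tilde u_lv_le^{-a_l}$. Then $du_l=e^{2\rho(a_l)}d\tilde u_l$, the $l$-th lattice
is $Q_lu_le^{a_l}L_l$, and $X_l/H=Q_{l+1}u_{l+1}\eta_lu_l^{-1}Q_l^T$. By (\ref{entry}),
$\prod_l du_l=\Delta^{-1}H^{mN(N-1)/2}\prod_ldY_l$. By Proposition \ref{classes}, the factor
$\Delta^{-1}$ turns the sum over $\LL(x)$ into an average. \epf

\subsection{The polytope}
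For a lattice $L\subset\Q^N$ and $I\subset\{1,\dots,N\}$, let $\delta_I(L)$ be the covolume of
$L\cap\R^I$ in the coordinate subspace $\R^I$, with $\delta_\emptyset=1$. The corresponding
covolume for $e^aL$ is $\delta_I(L)\exp\sum_{i\in I}a_i$. By Minkowski's theorem it is bounded
below when $e^aL$ lies in a compact set. This leads us to define
$$
\mathcal D(L)=\Big\{a\in\fa:\ \sum_{i\in I}a_i+\log\delta_I(L)\ge0\ \text{for all }I\Big\},
\qquad e_I=\sum_{i\in I}(i-1)-\binom{|I|}2.
$$

\begin{prop}\label{covol}
Fix $C,\epsilon>0$. Suppose that $C^{-1}\le|\lambda_i-\lambda_j|/H^m\le C$ and
$\gcd(\lambda_i,\lambda_j)\le C$ for all $i<j$. Then all but a proportion $o(1)$ of the tuples in
$\LL(x)$ satisfy
$$
|\log\delta_I(L_l)-me_I\log H|\le\epsilon\log H\qquad\text{for all } l,I.
$$
The $o(1)$ is as $H\to\infty$, uniformly in $x$.
\end{prop}

\pf By Proposition \ref{classes} it suffices to treat a uniform element $L=v^{-1}\Z^N$ of
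$\LL(\lambda)$. For distinct $i,j\notin I$ put
$$
\omega=\frac{\delta_{I\cup\{i\}}\,\delta_{I\cup\{j\}}}{\delta_I\,\delta_{I\cup\{i,j\}}},
\qquad q=|\lambda_i-\lambda_j|.
$$
The ratio $\omega$ is unchanged when $L$ is multiplied by a diagonal matrix. Moreover
$\LL(\lambda)$ is a set of representatives for the $\lambda$-stable lattices modulo positive
rational diagonal matrices. To find the distribution of $\omega$ we may therefore reorder the
coordinates so that $I=\{1,\dots,i-1\}$ and $j=i+1$. Then $\omega$ is the denominator of
$v_{i,i+1}$, and the proof of Proposition \ref{classes} shows that this entry is uniform on
$q^{-1}\Z/\Z$. Thus $\omega\le q$. For fixed $\epsilon'>0$, the probability that
$\omega<qH^{-\epsilon'}$ is at most $\sum_{g\mid q,\,g>H^{\epsilon'}}1/g$, which is $o(1)$ by the
divisor bound.

It follows that, with probability $1-o(1)$, all second differences of the set function
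$I\mapsto\log\delta_I-me_I\log H$ are $O(\epsilon'\log H)$. This function vanishes on the chain of
sets $\{1,\dots,k\}$, $0\le k\le N$. A set function is determined linearly by its second
differences and its values on this chain, so the function itself is $O(\epsilon'\log H)$. \epf

Accordingly we define
\begin{equation}\label{poly}
\mathcal P=\Big\{b\in\fa^m:\ \sum_{i\in I}b_{l,i}+me_I\ge0,\quad b_{l+1,i}-b_{l,i}\le1
\quad\text{for all }l,i,I\Big\},\qquad V_{N,m}={\rm vol}\,\mathcal P.
\end{equation}
The second group of inequalities will arise because the $x_{l,i}$ are nonzero integers. The first
group says that $b_l/m+(0,1,\dots,N-1)$ lies in the permutohedron, that is, in the convex hull of
the permutations of $(0,1,\dots,N-1)$. The permutohedron has volume $N^{N-2}$ (see \cite{Po09} for
both facts). Hence $V_{N,1}=N^{N-2}$. Taking the $b_l$ nearly equal shows that $V_{N,m}>0$ for all
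$m$.

\subsection{Equidistribution of a single lattice}
The compact group $\T=\prod_p(\Z_p^\times)^N$ acts on lattices in $\Q^N$ by
$(tL)\otimes\Z_p=t_p(L\otimes\Z_p)$. It preserves the $\delta_I$, and it acts on $\LL(x)$
componentwise. Put $C_R=\{c\in\fa:0\le c_1,\dots,c_{N-1}\le R\}$.

We shall also need certain Hecke neighbours. Let $r$ be a positive rational with squarefree
numerator and denominator, and let $D_r={\rm diag}(r,1,\dots,1)$. Let $t_r\in\T$ equal $1$ at the
primes occurring in $r$ and $D_r$ at all other primes. If $L\otimes\Z_p=\Z_p^N$ at the primes of
$r$, put
$$
\sigma_r(e^aL)=r^{1/N}D_r^{-1}e^a\,t_rL.
$$
The lattice $D_r^{-1}t_rL$ equals $D_r^{-1}\Z_p^N$ at the primes of $r$ and agrees with $L$
elsewhere. By strong approximation for ${\rm SL}_N$, the pair $(e^aL,\sigma_r(e^aL))$ therefore
lies on
$$
\X_r=\{(g\Z^N,\ r^{1/N}gD_r^{-1}\Z^N):g\in G\},
$$
which is a finite cover of $\X$. For bounded continuous $\psi$, let $\gamma_r(\psi)$ be the mean of
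$\psi(\Lambda)\psi(\Lambda')$ for the invariant probability measure on $\X_r$. This is a matrix
coefficient of a normalised Hecke operator. By Clozel, Oh and Ullmo \cite{COU01}, the norms of
these operators on the functions of mean zero in $L^2(\X)$ tend to zero as their degree tends to
infinity. So
\begin{equation}\label{hecke}
\gamma_r(\psi)\to0\quad\text{as $r$ leaves every finite set, provided }\int\psi\,d\Lambda=0.
\end{equation}

\begin{prop}\label{single}
Fix $B\ge1$, and let $\varphi$ be Euler's function. Consider any sequence of data $(L,\Delta,a,R)$,
with $L\subset\Q^N$ a lattice of covolume one and $\Delta$ a positive integer, such that
$$
L\otimes\Z_p=\Z_p^N\ \ (p\nmid\Delta),\qquad \Delta/\varphi(\Delta)\le B,\qquad
a+C_R\subset\mathcal D(L),\qquad R\to\infty.
$$
Let $c\in C_R$ and $t\in\T$ be uniform and independent. Then the law of $\Lambda=e^{a+c}tL$
converges weakly to $d\Lambda$. If $r$ is fixed and its primes do not divide $\Delta$, then the
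mean of $\psi(\Lambda)\psi(\sigma_r\Lambda)$ tends to $\gamma_r(\psi)$.
\end{prop}

\noindent
Since the sequence is arbitrary, the convergence is uniform in $L$, $\Delta$ and $a$.

\medskip
\pf \emph{Step 1: counting vectors.} Let $w\in\Q^N$ have support $I$. The vector $t_p^{-1}w$ is
uniform among the elements of $\Q_p^I$ having the same valuations $k=(k_i)_{i\in I}$ as $w$. These
form a set of volume $(1-1/p)^{|I|}p^{-\sum k_i}$. So the probability $F_p(k)$ that
$t_p^{-1}w\in L\otimes\Z_p$ satisfies
$$
\sum_kF_p(k)\,p^{-\sum k_i}=(1-1/p)^{-|I|}\,{\rm vol}\big((L\otimes\Z_p)\cap\Q_p^I\big).
$$
Let $\ell=(\ell_i)_{i\in I}$ run over the tuples of positive rationals composed of primes dividing
$\Delta$, and let $F(\ell)$ be the product of the $F_p$, $p\mid\Delta$, at the valuations of
$\ell$. Then
\begin{equation}\label{major}
\Pr(w\in tL)\le\sum_\ell F(\ell)\,\chi_{\{w_i\in\ell_i\Z\ (i\in I)\}},\qquad
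\sum_\ell\frac{F(\ell)}{\prod\ell_i}\le\frac{B^{|I|}}{\delta_I(L)}.
\end{equation}

Put $h_i=e^{a_i+c_i}\ell_i$. At most $2\epsilon/h_i$ nonzero multiples of $h_i$ lie in
$[-\epsilon,\epsilon]$. Since $a+c\in\mathcal D(L)$, the expected number of nonzero vectors of
$\Lambda$ in $[-\epsilon,\epsilon]^N$ is thus at most $\sum_{I\ne\emptyset}(2B\epsilon)^{|I|}$. By
Mahler's criterion the laws are tight. Pass to a subsequence, with limit $\mu$. It is an
$A$-invariant probability measure, because $R\to\infty$. With $\varrho(\Lambda)$ the smaller of $1$
and the length of a shortest nonzero vector, we have
\begin{equation}\label{cusp}
\mu\{\varrho<\epsilon\}\ll\epsilon.
\end{equation}

Next let $\mathcal C\subset[-M,M]^N$ be an open cube of side $\epsilon\le M$ which misses the
coordinate hyperplanes. The number of points of $\bigoplus h_i\Z$ in $\mathcal C$ is always at most
$\prod(2M/h_i)$. It is at most $\prod(2\epsilon/h_i)$ if all $h_i\le\epsilon$, and it is zero if
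some $h_i>M$. The probability over $c$ that some $h_i$ lies in $(\epsilon,M]$ is
$O(R^{-1}\log(M/\epsilon))$, uniformly in $\ell$. As $\prod h_i=\prod\ell_i$, (\ref{major}) shows
that the lattices meeting $\mathcal C$ have $\mu$-measure at most $(2B\epsilon)^N$. Every lattice
in a compact set $K$ contains a vector whose coordinates are bounded above and below in absolute
value, in terms of $K$ only. Hence
\begin{equation}\label{ball}
\mu\{g\Lambda:\|g-1\|\le\epsilon\}\ll_K\epsilon^N\qquad(\Lambda\in K).
\end{equation}

\emph{Step 2: entropy.} Fix $\alpha\in A$ with distinct entries. We claim that almost every
$A$-ergodic component of $\mu$ has positive entropy under $\alpha$. If not, the components of
entropy zero combine into an invariant probability measure $\nu$ of entropy zero, which still
satisfies (\ref{cusp}) and (\ref{ball}).

By Minkowski's second theorem, $\Lambda$ has a basis of vectors of length $O(\varrho^{1-N})$. So
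any $g\neq1$ fixing $\Lambda$ has $\|g-1\|\gg\varrho^N$. Fix a small $\epsilon_0$. Cut each set
$\{2^{-k-1}<\varrho\le2^{-k}\}$, $k\ge0$, into $2^{O(k+1)}$ pieces, such that two lattices in one
piece differ by some $g$ with $\|g-1\|\le\epsilon_02^{-kN}$. By (\ref{cusp}) the resulting
countable partition has finite entropy.

Suppose that $\alpha^j\Lambda$ and $\alpha^j\Lambda'$ lie in the same piece for each $|j|\le n$,
and write $\alpha^j\Lambda'=g_j\alpha^j\Lambda$ with $g_j$ as just described. The element
$g_{j+1}^{-1}\alpha g_j\alpha^{-1}$ fixes $\alpha^{j+1}\Lambda$, and for $\epsilon_0$ small it is
too close to $1$ to differ from $1$. Hence $\alpha^{\pm n}g_0\alpha^{\mp n}$ is bounded. The
off-diagonal entries of $g_0$ are therefore $O(\epsilon)$, where $\epsilon=e^{-\beta n}$ and
$\beta>0$ depends only on $\alpha$.

Take a compact $K$ with $\nu(K)>0$. An atom of the refined partition which meets $K$ is covered by
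$O(\epsilon^{1-N})$ balls of radius $O(\epsilon)$, so by (\ref{ball}) it has measure $O(\epsilon)$.
The entropy of $\nu$ is then at least $\beta\nu(K)/2$, a contradiction.

\emph{Step 3: rigidity.} We use the theorem of Einsiedler, Katok and Lindenstrauss
\cite[Thm.~1.3]{EKL06}. For $N\ge3$, an $A$-invariant ergodic probability measure on $\X$, with
positive entropy under some element of $A$, is the invariant measure on a closed orbit $S\Lambda$
of a closed connected group $S\supset A$.

The possible $S$ are as in \cite{LW01}, and we recall the argument. The Lie algebra of $S$ is
spanned by $\fa$ and the matrix units $E_{ij}$ for $(i,j)$ in a transitive relation. As $S$ has a
lattice it is unimodular, so each index occurs equally often in the first and in the second
position. Every edge of the relation thus lies on a cycle, and the relation is symmetric. Hence $S$
is the identity component of a block diagonal subgroup of $G$, up to reordering the coordinates.

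The group $S$ is generated by unipotent and positive diagonal matrices. By Borel's density theorem
\cite{Da80}, the stabiliser of $\Lambda$ in $S$ therefore spans the whole algebra of block diagonal
matrices. So this algebra, and with it its centre, is defined over $\Q$ with respect to $\Lambda$.
If $S\ne G$, it follows that $S\Lambda$ is contained in
$$
Z_\theta=\{\Lambda':\theta\,\Q\Lambda'\subset\Q\Lambda'\}
$$
for some nonscalar real diagonal $\theta$ whose characteristic polynomial has integer coefficients.
There are countably many such $\theta$. To prove that $\mu=d\Lambda$ it remains to show that
$\mu(Z_\theta)=0$ for each of them.

\emph{Step 4: exclusion of $Z_\theta$.} If $\theta$ is rational, each lattice in $Z_\theta$ meets a
proper coordinate subspace in a lattice. It then diverges under a one-parameter subgroup of $A$,
and Poincar\'e recurrence gives $\mu(Z_\theta)=0$.

Otherwise, by Chebotarev's theorem, $\sum1/p$ diverges over the primes $p$ for which the
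characteristic polynomial of $\theta$ does not split over $\Q_p$. Take finitely many of these with
$\prod(1-1/p)^{-1}>B$. They cannot all divide $\Delta$, so along a further subsequence one fixed
such $p$ never divides $\Delta$.

Let $\tilde\X$ be the space of lattices $\Lambda\in\X$ equipped with a decomposition
$\Lambda\otimes\Z_p=\bigoplus_iW_i$ into modules of rank one. It is a bundle over $\X$ with compact
fibre. Define a homeomorphism $\tau$ of $\tilde\X$ by passing to the sublattice of $p$-power index
whose completion is $\bigoplus_ip^iW_i$, and rescaling it to covolume one. Lift $e^{a+c}tL$ to
$\tilde\X$ using the coordinate axes. On these lifts $\tau$ multiplies $t$ by a fixed element of
$\T$ and translates $c$ by a fixed vector. Hence any limit $\tilde\mu$ of the lifted laws is a
$\tau$-invariant probability measure which projects to $\mu$.

The preimage of $Z_\theta$ in $\tilde\X$ is $\tau$-invariant. On it, $\theta$ acts on
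$\Lambda\otimes\Q_p$, and its matrix entries in a basis adapted to the $W_i$ have well defined
valuations. The map $\tau$ adds $k-i$ to the valuation of the $(i,k)$ entry. By Poincar\'e
recurrence, the off-diagonal entries vanish almost everywhere on this set. But $\theta$ is not
diagonalisable over $\Q_p$. Thus $\mu(Z_\theta)=0$.

\emph{Step 5: neighbours.} Any limit of the laws of $(\Lambda,\sigma_r\Lambda)$ is an $A$-invariant
probability measure on $\X_r$ which projects to $d\Lambda$. The cover is finite, so this limit is
absolutely continuous. By Moore's ergodicity theorem it is the $G$-invariant measure. \epf

\subsection{Joint equidistribution}
Let $\mathcal B=\{b\in\fa^m:b_{l+1,i}-b_{l,i}<1\text{ for all }l,i\}$.

\begin{prop}\label{joint}
The image of $\fm_H$ under the map (\ref{attach}) converges vaguely on
$\mathcal E\times\mathcal B\times\X^m$ to
$d\eta\;\chi_{\mathcal P}(b)\,db\;d\Lambda_1\cdots d\Lambda_m$.
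\end{prop}

\pf \emph{Step 1: typical triples.} Restrict $(\eta,b)$ to a compact subset of
$\mathcal E\times\mathcal B$. For given $a$, the values of each $\eta_{l,i}$ are spaced at most
$H^{-\epsilon_1}$ apart, for some fixed $\epsilon_1>0$, and the product of the $mN$ spacings is
$H^{-mN}$. So the marginal of $(\eta,b)$ tends to Lebesgue measure, and $x$ becomes uniform modulo
any fixed integer, independently of $(\eta,b)$.

Also, $\fm_H$ is bounded here by a constant times a probability law of the following kind: given
$a$, the $x_{l,i}$ are independent, each uniform on the nonzero integers of a symmetric interval of
length at least $H^{\epsilon_1}$. Under this law a given $d$ divides two given entries with
probability at most $d^{-2}$. Hence the $\gcd(\lambda_i,\lambda_j)$ are tight. A prime
$p\le H^{\epsilon_1}$ divides $\lambda_i-\lambda_j$ with probability $O(1/p)$, and a nonzero
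$\Delta$ has only $O(1)$ larger prime factors. So $\sum_{p\mid\Delta}1/p$ has bounded mean on
$\{\Delta\neq0\}$, and $\Delta/\varphi(\Delta)$ is tight. Finally
$|\lambda_i-\lambda_j|\asymp H^m$. Proposition \ref{covol} now shows that
\begin{equation}\label{typ}
\log\delta_I(L_l)=(me_I+o(1))\log H
\end{equation}
outside a set of triples of measure $o(1)$.

It suffices to consider test functions $W(\eta,b)\prod_l\psi_l(\Lambda_l)$, with all factors
continuous and compactly supported and $W\ge0$. If $W$ is supported where $b\notin\mathcal P$, the
integral tends to zero by (\ref{typ}) and Minkowski's theorem. The boundary of $\mathcal P$ is
Lebesgue null. So we assume that $W$ is supported where $b$ is interior to $\mathcal P$.

\emph{Step 2: one lattice.} Take $R=\sqrt{\log H}$. For $c\in C_R$ and $t\in\T$, the substitution
$(a_l,L_l)\mapsto(a_l+c,tL_l)$, made for all $l$ at once, preserves $\fm_H$, $x$ and $\eta$, and
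changes $b$ by $o(1)$. Any bounded function integrated against $W\,d\fm_H$ may therefore be
replaced by its average over $c$ and $t$, with error $o(1)$. By (\ref{typ}) we have
$a_l+C_R\subset\mathcal D(L_l)$ outside a set of measure $o(1)$. Together with Proposition
\ref{classes} and the tightness of $\Delta/\varphi(\Delta)$, this allows us to apply Proposition
\ref{single} to each $L_l$. The case $m=1$ follows.

\emph{Step 3: transferring primes.} Let $m\ge2$. We replace the $\psi_l$ by their means one at a
time. By cyclic symmetry it is enough to prove that
\begin{equation}\label{goal}
\int W\,\Phi\,\psi(\Lambda_2)\,d\fm_H\to0,
\end{equation}
where $\psi$ is real, bounded and continuous with mean zero, and $\Phi$ is a bounded function of
the $\Lambda_l$ with $l\ne2$.

Fix a large $z$ and a small $\epsilon>0$. Let $\nu$ be the product of the primes $p\le z$ which
divide $x_{1,1}x_{2,1}$ exactly once and do not divide $\Delta$. Put $d=\gcd(x_{1,1},\nu)$ and
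$$
\mathcal R(x)=\{d'/d:\ d'\mid\nu,\ \lfloor\epsilon^{-1}\log d'\rfloor=\lfloor\epsilon^{-1}\log d\rfloor\}.
$$
For $r\in\mathcal R(x)$, define a new triple by
$$
x_1'=D_rx_1,\qquad x_2'=D_r^{-1}x_2,\qquad e^{a_2'}=r^{1/N}D_r^{-1}e^{a_2},\qquad L_2'=t_rL_2,
$$
with everything else unchanged. Then $x'$ is integral, with the same $\lambda$ and $\nu$. The
inclusions $x_1'L_1\subset L_2'$ and $x_2'L_2'\subset L_3$ hold at the primes of $r$, since all the
lattices there equal $\Z_p^N$. They hold at the other primes since $t_r=D_r$ there. We thus have a
bijection $\LL(x)\to\LL(x')$, combined with a translation of $a$.

These moves preserve $\fm_H$ and compose by multiplying the ratios $r$. They divide the triples
into finite cells, the cell of a triple being indexed by $\mathcal R(x)$. A move replaces
$\Lambda_2$ by $\sigma_r\Lambda_2$ and fixes the other $\Lambda_l$. It multiplies $\eta_1$ by
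$r^{1/N}$ and $\eta_2$ by $r^{-1/N}$, where $|\log r|\le\epsilon$, and it changes $b$ by $o(1)$. So
on each cell $\Phi$ is constant, and $W$ varies by at most some $\varpi(\epsilon)$ which tends to
zero with $\epsilon$.

Let $\bar\psi$ be the average of $\psi(\Lambda_2)$ over the cell. Averaging over cells is an
orthogonal projection, whence
$$
\int W\Phi\,\psi(\Lambda_2)\,d\fm_H=\int W\Phi\,\bar\psi\,d\fm_H+O(\varpi),\qquad
\int W\bar\psi^2\,d\fm_H=\int W\psi(\Lambda_2)\,\bar\psi\,d\fm_H+O(\varpi).
$$
For fixed $z$ only finitely many $r$ occur, and $\mathcal R(x)$ depends on $x$ alone. Step 2 and
the last assertion of Proposition \ref{single} therefore give
$$
\int W\psi(\Lambda_2)\,\bar\psi\,d\fm_H
=\int W\,\frac1{|\mathcal R(x)|}\sum_{r\in\mathcal R(x)}\gamma_r(\psi)\,d\fm_H+o(1).
$$
By the Cauchy--Schwarz inequality and (\ref{hecke}), we obtain (\ref{goal}) on letting
$H\to\infty$, then $z\to\infty$, then $\epsilon\to0$, provided that $|\mathcal R(x)|\to\infty$ in
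probability under the first two limits.

\emph{Step 4: the cells are large.} The set $\mathcal R(x)$ depends only on $x$ modulo
$\prod_{p\le z}p^2$, so by Step 1 we may take $x$ uniform to this modulus. The events $p\mid\nu$
are then independent. Each has probability $2/p+O(p^{-2})$, because given $p\mid\lambda_1$ the
further condition $p\mid\Delta$ has probability $O(1/p)$. Interchanging $x_{1,1}$ and $x_{2,1}$ at
a single prime preserves $\nu$. Hence, given $\nu$, the divisor $d$ is uniform among the $2^k$
divisors of $\nu$, where $k$ is the number of its prime factors.

These divisors fall into at most $1+\epsilon^{-1}\log\nu$ groups according to the value of
$\lfloor\epsilon^{-1}\log d\rfloor$. So for every $M$,
$$
\Pr(|\mathcal R(x)|\le M\mid\nu)\le M(1+\epsilon^{-1}\log\nu)\,2^{-k}.
$$
The mean of $\log\nu$ is $O(\log z)$. The mean of $k$ is $2\log\log z+O(1)$, and its variance is no
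larger. So with probability tending to one as $z\to\infty$, we have $\log\nu\le(\log z)^{1.1}$ and
$k\ge1.9\log\log z$. Since $1.9\log2>1.3$, the bound tends to zero. \epf

Averaging over small primes before applying Cauchy--Schwarz is a device in the spirit of K\'atai
\cite{Ka86}. The comparison in Step 4, between the number of divisors and their logarithmic range,
is familiar from the study of close divisors \cite{MT84}.

\subsection{Leading large $H$ form}
\begin{prop}\label{main}
Let $N\ge3$ and $m\ge1$. Let $f$ be continuous and rapidly decreasing, or the indicator function of
a bounded convex neighbourhood of the origin. Then (\ref{result}) holds.
\end{prop}

\pf First let $f$ and $\Psi$ be nonnegative, continuous and compactly supported, and consider the
right-hand side of (\ref{mv}). The function $\Theta$ is bounded and continuous, and it vanishes
unless $|\eta|\le C$. For $\eta$ in a compact subset of $\mathcal E$ the $u_l$ are bounded, so
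$\Theta$ is then compactly supported in $\Lambda$.

Only bounded $b$ contribute. Indeed, the $k$-th subspace of the $l$-th flag is the image of
$\prod_{j>k}(X_{l-1}\cdots X_{l+1}X_l-\lambda_j)$, where the product of matrices goes once round
the cycle. It is therefore spanned by lattice vectors of length $H^{O(1)}$. Its covolume
$e^{a_{l,1}+\cdots+a_{l,k}}$ is at most $H^{O(1)}$, and is bounded below on the support of $\Psi$.

Since the $x_{l,i}$ are nonzero integers, for each $a$ there are at most $(2CH)^{mN}$ values of $x$
with $|\eta|\le C$. There are none unless $b$ is within $O(1/\log H)$ of $\mathcal B$. So the
values of $b$ outside a large compact subset of $\mathcal B$ contribute arbitrarily little. For the
remaining $b$ the sum over $x$ is a Riemann sum in $\eta$, and the complement of $\mathcal E$ is a
closed null set. So the values of $\eta$ outside a large compact subset of $\mathcal E$ also
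contribute arbitrarily little. Proposition \ref{joint} and the invariance of $d\Lambda$ now show
that (\ref{mv}) tends to
\begin{equation}\label{smooth}
\frac{\kappa^mV_{N,m}}{N!}\,J(f)\int\Psi\,d\Lambda.
\end{equation}

We remove the smoothing in the usual way \cite{DRS93}. We have
$\mathcal Z((g_l\Z^N)_l)=\{(g_{l+1}X_lg_l^{-1})_l:X\in\mathcal Z\}$. Given $\epsilon>0$, choose
continuous compactly supported $f^\pm\ge0$ with $J(f^+-f^-)<\epsilon$, and a neighbourhood
$\mathcal U$ of $1$ in $G$, such that
$$
f^-\big((g_{l+1}X_lg_l^{-1})_l\big)\le f(X)\le f^+\big((g_{l+1}X_lg_l^{-1})_l\big)
\qquad(g_l\in\mathcal U)
$$
for all real $X$. Take $\Psi$ of integral one supported in $(\mathcal U\Z^N)^m$. Then
(\ref{smooth}) for $f^\pm$ gives (\ref{result}) for $f$.

The measure $J$ is homogeneous under dilations, so it gives no mass to the boundary of a bounded
convex neighbourhood of the origin. The indicator case follows by approximation from above and
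below. In particular the number of $X\in\mathcal Z$ of norm at most $H$ is $O(\mathcal N_H)$, and a
dyadic decomposition then extends the result to rapidly decreasing $f$. \epf

\begin{prop}\label{all}
For $m=1$, (\ref{result}) remains true when $\mathcal Z$ is replaced by the set of integer matrices
with all eigenvalues integers, or by the set of those diagonalisable over $\Q$.
\end{prop}

\pf Both sets contain $\mathcal Z$, and the first contains the second. Among matrices of operator
norm at most $H$, only $O(H^{N-1})$ integer spectra $\lambda$ have a zero or repeated entry. So it
suffices to show that each of them belongs to $O(H^{N(N-1)/2}(\log H)^{N-1})$ such matrices. As in
the last proof, we may replace $\Z^N$ by a lattice $\Lambda$ averaged over a compact neighbourhood
of $\Z^N$.

For $X$ preserving $\Lambda$, with spectrum $\lambda$ and $\|X\|\le H$, we choose a flag as
follows. Identify quotients with orthogonal projections. Given $F_{k-1}$, let $F_k/F_{k-1}$ be
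spanned by a shortest vector $v$ of $\Lambda/F_{k-1}$ which is an eigenvector for $\lambda_k$. By
Cramer's rule and induction, $F_k$ is spanned by lattice vectors of length $H^{O(1)}$. Hence the
coordinate $a$ in (\ref{flag}) is $O(\log H)$. Also $|v|=e^{a_k}$, and we claim that
\begin{equation}\label{short}
|w|\ge e^{a_k}/(2H)\quad\text{for every $\lambda_k$-eigenvector $w\in\Lambda/F_k$}.
\end{equation}
To see this, lift $w$ to $\tilde w=w+\beta v\in\Lambda/F_{k-1}$ with $|\beta|\le1/2$. In
$\Lambda/F_{k-1}$ we have $(X-\lambda_k)w=(X-\lambda_k)\tilde w\in\Z v$. If this vector is nonzero
then $2H|w|\ge|v|$. If it is zero then $|\tilde w|\ge|v|$, so that $|w|^2\ge3|v|^2/4$.

Put $g=e^au$. Let $n(a,u)$ be the number of integer upper triangular $T$, with diagonal $\lambda$,
such that $X=gTg^{-1}$ has norm at most $H$ and satisfies (\ref{short}) for all $k$. By
(\ref{flag}) it remains to show that
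\begin{equation}\label{rows}
\int_{U(\R)/U(\Z)}n(a,u)\,du\ll H^{N(N-1)/2}e^{-2\rho(a)}.
\end{equation}
Write
$$
g=\begin{pmatrix}e^{a_1}&e^{a_1}y\\0&g'\end{pmatrix},\qquad
T=\begin{pmatrix}\lambda_1&\mathbf t\\0&T'\end{pmatrix},
$$
and fix $g'$ and $T'$. The conditions (\ref{short}) do not involve $y$ or $\mathbf t$. The first
row of $X$ to the right of the diagonal is $e^{a_1}(\mathbf t+y(T'-\lambda_1))g'^{-1}$. Summing
over $\mathbf t\in\Z^{N-1}$ and integrating over $y\in[0,1)^{N-1}$ distributes this row according
to a Haar measure on a closed subgroup of $\R^{N-1}$, with mean density
$\prod_{j>1}e^{a_j-a_1}$.

The subgroup consists of the linear forms which take values in $e^{a_1}\Z$ on the
$\lambda_1$-eigenvectors in $g'\Z^{N-1}$. The covering radius of a dual lattice is at most a
constant divided by the shortest length in the lattice. So by (\ref{short}), every point of
$\R^{N-1}$ is within $O(H)$ of the subgroup. The ball of radius $H$ therefore has mass
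$O(H^{N-1}\prod_{j>1}e^{a_j-a_1})$. Repeating this for the lower rows gives (\ref{rows}). \epf

\subsection{Evaluations}
Take first $m=1$, and let $f$ be the indicator function of the unit ball for the norm
$({\rm Tr}\,XX^T)^{1/2}$. Then $J(f)$ is the volume of the unit ball in dimension $N(N+1)/2$. For
$N=3$ we have $\kappa=12/\zeta(3)$ and $V_{3,1}=3$. The number of $3\times3$ integer matrices of
norm at most $H$ with integer spectrum is thus asymptotic to
$$
\frac{\pi^3}{\zeta(3)}\,H^6(\log H)^2.
$$

For $N=3$ and $m=2$, let $\mathcal H=\{b\in\fa:|b_i|\le1\}$. Then $V_{3,2}$ is the integral over
$w\in\mathcal H$ of the area of $2\mathcal H\cap(2\mathcal H+w)$. For $w=(s,t,-s-t)$ with
$s,t\ge0$ this area is $12-4(s+t)+st$. Integrating over the six such sectors gives $V_{3,2}=113/4$.

Our proof uses $N\ge3$ in Step 3 of Proposition \ref{single}, and it gives no rate of convergence.
As a check, one can still evaluate the constant in (\ref{result}) for $N=2$, $m=1$, with $f$ the
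indicator function of $[-1,1]^4$. The result is
$$
\frac{96}{\pi^2}\Big(1-\frac13\int_0^{\log(1+\sqrt2)}(1-\sinh u)^3\,du\Big),
$$
which is exactly the constant (\ref{MW}) of Martin and Wong.

Finally, let the entries of the $X_l$ be independent integers with probabilities proportional to
$e^{-k^2/(2H^2)}$, $k\in\Z$. Taking $f=\prod_le^{-\frac12{\rm Tr}\,X_lX_l^T}$ shows that
$$
\Pr(X\in\mathcal Z)\sim\frac{V_{N,m}}{N!}
\bigg(\frac{\kappa\,(\log H)^{N-1}}{(2\pi H^2)^{N(N-1)/4}}\bigg)^m.
$$
We may also multiply $f$ by a bounded continuous function of the spectrum of $P_m$. In the integral
$J$, the eigenvalues of $P_m$ are the products of corresponding diagonal entries of the $R_l$.
Hence, conditionally on $X\in\mathcal Z$, the eigenvalues of $P_m/H^m$ taken in random order
converge in law to the density
$$
\prod_{j=1}^Nw_m(\lambda_j).
$$
This is (\ref{real}) with the Vandermonde product removed, so the repulsion between real
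eigenvalues disappears when they are conditioned to be integers.

\begin{thebibliography}{99}\small
\bibitem{ARRS16} K. Adhikari, N.K. Reddy, T.R. Reddy and K. Saha, \emph{Determinantal point
processes in the plane from products of random matrices}, Ann. Inst. H. Poincar\'e Probab. Statist.
\textbf{52} (2016), 16--46.
\bibitem{BGS26} T. Browning, F. Gundlach and W. Sawin, \emph{Counting matrices with given
characteristic polynomial}, arXiv:2610.18226.
\bibitem{COU01} L. Clozel, H. Oh and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke
points}, Invent. Math. \textbf{144} (2001), 327--351.
\bibitem{Da80} S.G. Dani, \emph{A simple proof of Borel's density theorem}, Math. Z. \textbf{174}
(1980), 81--94.
\bibitem{DS20} O. David and U. Shapira, \emph{Equidistribution of divergent orbits of the diagonal
group in the space of lattices}, arXiv:1710.05242.
\bibitem{DRS93} W. Duke, Z. Rudnick and P. Sarnak, \emph{Density of integer points on affine
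homogeneous varieties}, Duke Math. J. \textbf{71} (1993), 143--179.
\bibitem{Ed97} A. Edelman, \emph{The probability that a random real Gaussian matrix has $k$ real
eigenvalues, related distributions, and the circular law}, J. Multivariate Anal. \textbf{60}
(1997), 203--232.
\bibitem{EKL06} M. Einsiedler, A. Katok and E. Lindenstrauss, \emph{Invariant measures and the set
of exceptions to Littlewood's conjecture}, Ann. of Math. \textbf{164} (2006), 513--560.
\bibitem{ELMV11} M. Einsiedler, E. Lindenstrauss, P. Michel and A. Venkatesh, \emph{Distribution of
periodic torus orbits and Duke's theorem for cubic fields}, Ann. of Math. \textbf{173} (2011),
815--885.
\bibitem{EMS96} A. Eskin, S. Mozes and N. Shah, \emph{Unipotent flows and counting lattice points
on homogeneous varieties}, Ann. of Math. \textbf{143} (1996), 253--299.
\bibitem{Fo14} P.J. Forrester, \emph{Probability of all eigenvalues real for products of standard
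Gaussian matrices}, J. Phys. A \textbf{47} (2014), 065202.
\bibitem{HOS22} P. Habegger, A. Ostafe and I.E. Shparlinski, \emph{Integer matrices with a given
characteristic polynomial and multiplicative dependence of matrices}, arXiv:2203.03880.
\bibitem{HLM07} A.J. Hetzel, J.S. Liew and K.E. Morrison, \emph{The probability that a matrix of
integers is diagonalizable}, Amer. Math. Monthly \textbf{114} (2007), 491--499.
\bibitem{Ka86} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar.
\textbf{47} (1986), 223--225.
\bibitem{LW01} E. Lindenstrauss and B. Weiss, \emph{On sets invariant under the action of the
diagonal group}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 1481--1500.
\bibitem{LSZ26} C. Luo, X. Song and Y. Zeng, \emph{Invariant flags and integral matrices with
prescribed characteristic polynomial}, arXiv:2611.23031.
\bibitem{MT84} H. Maier and G. Tenenbaum, \emph{On the set of divisors of an integer}, Invent.
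Math. \textbf{76} (1984), 121--128.
\bibitem{MW08} G. Martin and E.B. Wong, \emph{The number of $2\times2$ integer matrices having a
prescribed integer eigenvalue}, arXiv:0808.1922.
\bibitem{MW09} G. Martin and E.B. Wong, \emph{Almost all integer matrices have no integer
eigenvalues}, arXiv:0712.3060.
\bibitem{MV06} P. Michel and A. Venkatesh, \emph{Equidistribution, $L$-functions and ergodic
theory: on some problems of Yu.~Linnik}, Proc. ICM Madrid 2006, vol.~II, 421--457.
\bibitem{Os04} J.C. Osborn, \emph{Universal results from an alternate random matrix model for QCD
with a baryon chemical potential}, Phys. Rev. Lett. \textbf{93} (2004), 222001.
\bibitem{Po09} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not.
(2009), 1026--1106.
\bibitem{SZ19} U. Shapira and C. Zheng, \emph{Limiting distributions of translates of divergent
diagonal orbits}, Compos. Math. \textbf{155} (2019), 1747--1793.
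\bibitem{Si45} C.L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math.
\textbf{46} (1945), 340--347.
\end{thebibliography}

\end{document}
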